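# A short proof of the stationary phase and determinant theorems for linearly constrained Kloosterman sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebadi determined the local monodromy along rays, and the determinant, of the sheaf $\mathcal W_n$ attached to linearly constrained Kloosterman sums. We give a short proof of both results, for every $n\ge1$ and every odd characteristic. Interchanging two finite sums relates the twisted $L$-functions of a ray to those of a product of Kloosterman sheaves. Their inverse zeros of small weight give the local monodromy at both ends of the ray, and the determinant follows.

## 1. Introduction

Let $p$ be an odd prime, $\ell\ne p$ a prime, $\lambda\in\mathbb F_p^\times$ and $n\ge1$. Let $\psi$ be a nontrivial additive character of $\mathbb F_p$, extended to each $\mathbb F_q$ by the trace, and let $\eta$ be the quadratic character. Frobenius means geometric Frobenius. Weights refer to a fixed isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$. Put
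$$b_n=\binom n{\lfloor n/2\rfloor},\qquad r=2^n-b_n,\qquad N=\frac{(n+1)r}2 .$$

With $K(y)=\sum_{u\ne0}\psi(u+y/u)$, the linearly constrained Kloosterman sums are
$$\sum_{\substack{u\in(\mathbb F_q^\times)^n\\ \langle h,u\rangle=-\lambda}}\psi(u_1^{-1}+\dots+u_n^{-1})=\frac1q\sum_{t\in\mathbb F_q}\psi(\lambda t)\prod_iK(h_it).$$
Let $\mathrm{Kl}$ be Deligne's Kloosterman sheaf, whose trace function is $-K$. Let $\rho:\mathbb G_m\times\mathbb G_m^n\to\mathbb G_m^n$ be the projection $(t,h)\mapsto h$, and put
$$\mathcal N=\mathcal L_\psi(\lambda t)\otimes\bigotimes_{i=1}^n\mathrm{Kl}(h_it),\qquad \mathcal H=R^1\rho_!\mathcal N .$$
Ebadi's sheaf $\mathcal W=\mathcal W_n$ is the weight $n+1$ quotient of $\mathcal H$. It is lisse of rank $r$ (see §3).

For $a\in(\overline{\mathbb F}_p^\times)^n$, choose square roots $s_i$ of the $a_i$. Put $S_\varepsilon=\sum_i\varepsilon_is_i$ for $\varepsilon\in\{\pm1\}^n$, and
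$$\Omega=\{\varepsilon:\varepsilon_1=1,\ S_\varepsilon\ne0\},\qquad P=\#\Omega,\qquad m(c)=\#\{\varepsilon\in\Omega:S_\varepsilon^2=\lambda c\}.$$
Let $\mathcal V$ be the pull-back of $\mathcal W$ to $\mathbb G_m$ along the ray $x\mapsto xa$. Write $I_0,I_\infty$ for the inertia groups at $0,\infty$, and $V$ for the representation of $I_\infty$ given by $\mathcal V$.

**Theorem** (Ebadi). *For every $n\ge1$, every odd $p$ and every $a$, the following hold.*

**(a)** *The wild part of $V$ is*
$$\bigoplus_{\varepsilon\in\Omega}\mathcal L_\psi(-S_\varepsilon^2x/\lambda)\otimes\mathcal L_\eta(x)^{\otimes(n+1)}.$$
*In particular all breaks are $0$ or $1$, the Swan conductor is $P$, and the tame part has dimension $r-P$.*

**(b)** *If $P=2^{n-1}$, then $I_\infty$ acts trivially on the tame part.*

**(c)** *The Euler characteristic of $\mathcal V\otimes\mathcal L_\psi(cx)$ on $\mathbb G_m$ is $-P$ for $c=0$, and $-(r-m(c))$ for $c\in\overline{\mathbb F}_p^\times$.*

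**(d)** *$I_0$ acts unipotently on $\mathcal V$. If $a\in(\mathbb F_q^\times)^n$, every Frobenius element at $x=0$ has determinant $q^N$ on $\mathcal V$.*

**(e)** *On $\mathbb G_m^n$ over $\mathbb F_p$,*
$$\det\mathcal W\cong\mathcal L_\psi\bigl(-2^{n-1}\lambda^{-1}(h_1+\dots+h_n)\bigr)\otimes\overline{\mathbb Q}_\ell(-N).$$

Parts (a)–(c) are Theorem A of [E3]. Part (e) is the determinant formula of Theorems C and D there. It contains D(i), and part (d) contains D(iv). The pairings D(ii)–(iii) play no role in our proof, but we include them in an appendix for completeness.

### Previous proofs

I know of three proofs of (e), all due to Ebadi. The third is also the only proof I know of (a) and (b).

1. In [E1] the monodromy along coordinate lines is computed with Laumon's local Fourier transforms [L2] and middle convolution. A lemma on characters of $\pi_1(\mathbb G_m^n)$ gives the geometric determinant. The constant is found by induction on $n$, using vanishing cycles.
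2. In [E2] the constant is found instead at the origin of a ray, by stationary phase over a finite field. For odd $p$ and $n\ge3$ this proof imports the coordinate-boundary theorem [E1, Theorem 6.8(ii)].
3. In [E3] part (a) is proved using vanishing cycles and an explicit local Fourier transform. That transform is Theorem B there, a case of Fu's formula [F], and is calibrated on $n=1,2$. Part (e) then requires the coordinate-boundary theorem, a lemma on characters of $\pi_1(\mathbb G_m^n)$, and a second local Fourier transform for the constant.

### What is new

The contribution of this paper is the proof. The monodromy at both ends of the ray, including the Frobenius eigenvalues at $0$, is read from one equality of multisets, (7) below, together with its untwisted companion (5). The determinant at a point is then computed on the single ray through that point.

We use no local Fourier transforms, vanishing cycles, perverse sheaves or convolution. The coordinate-boundary theorem, the lemma on $\pi_1(\mathbb G_m^n)$, the calibration and the induction are not needed. No result of [E1–E3] is assumed. Our inputs are the trace and Euler characteristic formulas and standard theorems of Deligne, which also underlie the construction of $\mathcal W$.

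Several ideas are borrowed.

- The interchange of sums in §4, without the quadratic twist, appears in cohomological form in [E3, §4.5]. It is used there for Euler characteristics and for $H^2_c$.
- Summing the critical values along a ray and evaluating the constant at its origin follow [E2, E3].
- Recovering missing Euler factors and Jordan blocks from weights is a method of Deligne and Katz; see [K1, Appendix], [K2, Chapter 7] and [H].

## 2. Standard facts and a lemma

Let $\mathcal F$ be a lisse sheaf on $\mathbb G_m/\mathbb F_q$, pure of weight $w$, with trace function $t_{\mathcal F}$. Let $j:\mathbb G_m\to\mathbb P^1$ be the inclusion, and put
$$L(\mathcal F,T)=\exp\sum_{\nu\ge1}\frac{T^\nu}\nu\sum_{x\in\mathbb F_{q^\nu}^\times}t_{\mathcal F}(x).$$
Cohomology is taken over $\overline{\mathbb F}_q$. We write $\operatorname{wt}\alpha=k$ if $|\alpha|=q^{k/2}$. We use four facts.

**(F1)** (Trace formula and Grothendieck–Ogg–Shafarevich formula [K2, 2.3].) The $L$-function of a sheaf is the alternating product of the polynomials $\det(1-T\,\mathrm{Frob}\mid H^i_c)$. The degree of $L(\mathcal F,T)$, numerator minus denominator, is $-\chi_c(\mathbb G_m,\mathcal F)=\mathrm{Swan}_0\mathcal F+\mathrm{Swan}_\infty\mathcal F$.

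**(F2)** ([D3, 3.2.3 and 3.4.1(iii)].) The group $H^i(\mathbb P^1,j_*\mathcal F)$ is pure of weight $w+i$, and $\mathcal F$ is geometrically semisimple.

**(F3)** ([D3, 1.6.14 and 1.8.4]; cf. [K2, 7.0.7].) Let $s\in\{0,\infty\}$, and let $U$ be the largest subspace of the generic stalk on which $I_s$ acts unipotently. Every Frobenius eigenvalue $\alpha$ on $\mathcal F^{I_s}$ has weight at most $w$. The eigenvalues on $U$ of a Frobenius element at $s$ form the *strings*
$$\alpha,\ q\alpha,\ \dots,\ q^{d-1}\alpha,\qquad d=w+1-\operatorname{wt}\alpha,$$
one string for each such $\alpha$, counted with multiplicity. The lengths $d$ are the sizes of the Jordan blocks.

**(F4)** ([D2, Théorème 7.8]; cf. [K2, 4.1.1 and 7.4.3].) The sheaf $\mathrm{Kl}$ is lisse of rank $2$ on $\mathbb G_m$ and pure of weight $1$, with determinant $\overline{\mathbb Q}_\ell(-1)$. The group $I_0$ acts unipotently with one Jordan block, and Frobenius acts trivially on $\mathrm{Kl}^{I_0}$.

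Define the **boundary** $\partial\mathcal F$ to be the multiset of Frobenius eigenvalues on $\mathcal F^{I_0}\oplus\mathcal F^{I_\infty}$. It can be read from the $L$-function.

**Lemma 1.** *Write $L(\mathcal F,T)=\prod(1-\alpha T)/\prod(1-\beta T)$ in lowest terms. Then every $\beta$ has weight $w+2$, and $\partial\mathcal F$ consists of the $\alpha$ of weight at most $w$ together with all the $\beta/q$.*

*Proof.* Put $Q_i(T)=\det(1-T\,\mathrm{Frob}\mid H^i(\mathbb P^1,j_*\mathcal F))$. The trace formula on $\mathbb P^1$ gives
$$L(\mathcal F,T)=\frac{Q_1(T)}{Q_0(T)Q_2(T)}\prod_{\alpha\in\partial\mathcal F}(1-\alpha T).\tag{1}$$
Since $H^0\subset\mathcal F^{I_0}$, the polynomial $Q_0$ divides the last product. That product, $Q_1$ and $Q_2$ have weights $\le w$, $w+1$ and $w+2$ respectively, so there is no other cancellation.

By semisimplicity, the geometric invariants of $\mathcal F$ map isomorphically onto its coinvariants. Hence $H^2\cong H^0(-1)$, and the cancelled elements of $\partial\mathcal F$ are exactly the $\beta/q$. ∎

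For $\omega\in\{1,\eta\}$ put $\gamma_\omega=-\sum_{u\in\mathbb F_q^\times}\omega(u)\psi(u)$. Thus $\gamma_1=1$ and $\operatorname{wt}\gamma_\eta=1$. By the Hasse–Davenport relation, passing to $\mathbb F_{q^\nu}$ replaces $\gamma_\omega$ by $\gamma_\omega^\nu$.

## 3. Products of Kloosterman sheaves

Fix $a\in(\mathbb F_q^\times)^n$, and put $\mathcal K=\bigotimes_i\mathrm{Kl}(a_iy)$. This sheaf has rank $2^n$ and is pure of weight $n$.

### At zero

By (F3) and (F4), each factor is unipotent at $0$ with Frobenius eigenvalues $1,q$. So $\mathcal K$ is unipotent at $0$, and has the eigenvalue $q^k$ with multiplicity $\binom nk$. By (F3) these eigenvalues split into strings $q^k,\dots,q^{n-k}$ with $k\le n/2$.

Let $E_n$ be the multiset of first terms of the strings, that is, of eigenvalues on $\mathcal K^{I_0}$. Counting the strings that contain $q^k$, and adding up the lengths of all strings, gives
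$$\#\{e\in E_n:e\le q^k\}=\binom nk\quad(0\le k\le n/2),\qquad\sum_{e\in E_n}(n+1-\operatorname{wt}e)=2^n.\tag{2}$$
In particular $E_n$ consists of $b_n$ powers of $q$, and it does not depend on $a$.

### At infinity

Let $[2]$ denote the double cover $z\mapsto y=z^2$. The next lemma is due to Katz and Fu–Wan [FW, Theorem 1.1]. It also follows quickly from Lemma 1.

**Lemma 2.** *As a representation of $I_\infty$, $\mathrm{Kl}\cong[2]_*\xi$, where $\xi=\mathcal L_\psi(2z)\otimes\mathcal L_\eta(z)$.*

*Proof.* The sheaf $\mathcal F=[2]^*\mathrm{Kl}\otimes\xi^{-1}$ is pure of weight $1$. Since $K(z^2)=\sum_{u\ne0}\psi(zu+z/u)$,
$$\sum_{z\ne0}t_{\mathcal F}(z)=-\sum_{u\ne0}\sum_{z\ne0}\eta(z)\,\psi\bigl(z(u-1)^2/u\bigr)=\gamma_\eta\sum_{u\ne0,1}\eta(u)=-\gamma_\eta .$$
The same holds over every extension, so $L(\mathcal F,T)=1-\gamma_\eta T$. Lemma 1 gives $\partial\mathcal F=\{\gamma_\eta\}$.

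At $0$ the sheaf $\mathcal F$ is a unipotent representation twisted by $\mathcal L_\eta$, so $\mathcal F^{I_0}=0$. Hence $\mathcal F^{I_\infty}\ne0$, and Frobenius reciprocity gives a nonzero $I_\infty$-map $[2]_*\xi\to\mathrm{Kl}$. Its source is irreducible of dimension $2$, because $\xi$ differs from its conjugate under $z\mapsto-z$. So the map is an isomorphism. ∎

Thus $\mathrm{Kl}(a_iz^2)\cong(\mathcal L_\psi(2s_iz)\oplus\mathcal L_\psi(-2s_iz))\otimes\mathcal L_\eta(z)$ on inertia at $z=\infty$. Taking tensor products gives, on the same inertia group,
$$[2]^*\mathcal K\cong\bigoplus_{\varepsilon\in\{\pm1\}^n}\mathcal L_\psi(2S_\varepsilon z)\otimes\mathcal L_\eta(z)^{\otimes n}.\tag{3}$$
So $\mathcal K$ has $2P$ breaks equal to $1/2$ at $\infty$, and its other breaks are $0$. In particular $\mathrm{Swan}_\infty\mathcal K=P$.

### The sheaf $\mathcal W$

We recall the construction of [E1, E2]. Every fibre $\mathcal N_a=\mathcal K\otimes\mathcal L_\psi(\lambda t)$ is tame at $0$ and has all breaks $1$ at $\infty$. Its only nonzero compactly supported cohomology group is therefore $H^1_c$, of dimension $2^n$.

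By Deligne's semicontinuity theorem [L1, 2.1.1–2.1.2], a lisse sheaf with fibrewise constant Swan conductors at $0$ and $\infty$ has lisse $R^i\rho_!$. So $\mathcal H$ is lisse. It is mixed of weights at most $n+1$, and it has a weight filtration by lisse subsheaves [D3, 3.3.1 and 3.4.1(ii)]. This defines $\mathcal W$.

In the exact sequence
$$0\to\mathcal K^{I_0}\to H^1_c(\mathbb G_m,\mathcal N_a)\to H^1(\mathbb P^1,j_*\mathcal N_a)\to0,$$
the first term has eigenvalues $E_n$, of weights at most $n$, and the last is pure of weight $n+1$. So the last term is $\mathcal W_a$, and $\mathcal W$ has rank $r$. Applying the trace formula at the point $xa$ and substituting $y=xt$, we get
$$t_{\mathcal V}(x)+\sum_{e\in E_n}e=-\sum_{y\in\mathbb F_q^\times}t_{\mathcal K}(y)\,\psi(\lambda y/x)\qquad(x\in\mathbb F_q^\times).\tag{4}$$
The same holds over $\mathbb F_{q^\nu}$, with $e^\nu$ in place of $e$.

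## 4. Interchanging two sums

Summing (4) over $x$ gives $\sum_xt_{\mathcal V}(x)+(q-1)\sum_ee=\sum_yt_{\mathcal K}(y)$. Since this holds over every extension,
$$L(\mathcal V,T)\prod_{e\in E_n}\frac{1-eT}{1-qeT}=L(\mathcal K,T).\tag{5}$$

Now let $c\in\mathbb F_q^\times$ and $\omega\in\{1,\eta\}$. Put $\mathcal M=\mathcal L_\psi(cx)\otimes\mathcal L_\omega(cx)$. Let $\mathcal B$ be the pull-back by $y\mapsto\lambda cy$ of
$$\mathrm{Kl}\quad\text{if }\omega=1,\qquad\qquad\gamma_\eta^{\deg}\otimes[2]_*\mathcal L_\psi(2z)\quad\text{if }\omega=\eta .$$
Here $\gamma_\eta^{\deg}$ is the geometrically constant sheaf of rank one with Frobenius eigenvalue $\gamma_\eta$. In both cases $\mathcal B$ is lisse on $\mathbb G_m$ and pure of weight $1$, and
$$t_{\mathcal B}(y)=-\sum_{u\ne0}\omega(u)\psi(u+\lambda cy/u)=-\sum_{x\ne0}t_{\mathcal M}(x)\,\psi(\lambda y/x).$$
For $\omega=\eta$ this is Salié's identity
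$$-\sum_{u\ne0}\eta(u)\psi(u+y/u)=\gamma_\eta\sum_{z^2=y}\psi(2z).$$
To check it, multiply by $\psi(-vy)$ and sum over $y\in\mathbb F_q$. Both sides give $-q\,\eta(v)\psi(1/v)$ for $v\ne0$, and $0$ for $v=0$.

Multiply (4) by $t_{\mathcal M}(x)$ and sum over $x$. This gives $\sum_xt_{\mathcal V\otimes\mathcal M}(x)-\sum_e\gamma_\omega e=\sum_yt_{\mathcal K\otimes\mathcal B}(y)$, and likewise over every extension. Hence
$$L(\mathcal V\otimes\mathcal M,T)\prod_{e\in E_n}(1-\gamma_\omega eT)=L(\mathcal K\otimes\mathcal B,T).\tag{6}$$
Both sheaves in (6) are pure of weight $n+1$. Each $\gamma_\omega e$ has weight at most $n+1$, so the extra factors cancel no pole. Lemma 1 therefore gives the equality of multisets
$$\boxed{\ \partial(\mathcal V\otimes\mathcal M)\ \sqcup\ \gamma_\omega E_n\ =\ \partial(\mathcal K\otimes\mathcal B).\ }\tag{7}$$

The right side is known from §3.

*At $0$.* If $\omega=1$, then $\mathcal K\otimes\mathcal B$ is a product of $n+1$ Kloosterman sheaves, so it contributes $E_{n+1}$. If $\omega=\eta$, then $\mathcal B\cong\overline{\mathbb Q}_\ell\oplus\mathcal L_\eta$ on $I_0$. Since $\mathcal K$ is unipotent at $0$, the contribution then has $b_n$ elements.

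*At $\infty$.* Let $\sigma^2=\lambda c$. In both cases $\mathcal B\cong[2]_*(\mathcal L_\psi(2\sigma z)\otimes\mathcal L_{\omega\eta}(z))$ on $I_\infty$. By (3) and Frobenius reciprocity, $\dim(\mathcal K\otimes\mathcal B)^{I_\infty}$ is the number of $\varepsilon\in\{\pm1\}^n$ for which
$$\mathcal L_\psi\bigl(2(S_\varepsilon+\sigma)z\bigr)\otimes\mathcal L_{\omega\eta^{n+1}}(z)$$
is trivial on inertia. Since $S_{-\varepsilon}=-S_\varepsilon$, exactly $m(c)$ sign vectors satisfy $S_\varepsilon=-\sigma$. Hence
$$\dim(\mathcal K\otimes\mathcal B)^{I_\infty}=\begin{cases}m(c)&\text{if }\omega=\eta^{n+1},\\0&\text{otherwise.}\end{cases}\tag{8}$$

## 5. Proof of the theorem

**Proof of (d).** The characters $\mathcal L_\psi(cx)$ of $I_\infty$ are pairwise distinct. So all but finitely many $c\in\overline{\mathbb F}_p^\times$ satisfy both $(V\otimes\mathcal L_\psi(cx))^{I_\infty}=0$ and $m(c)=0$.

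Suppose first that $\mathbb F_q$ contains such a $c$, and apply (7) with $\omega=1$. Neither side has a contribution from $\infty$. The sheaf $\mathcal M$ is lisse at $0$, with trivial Frobenius there. So the multiset $A$ of Frobenius eigenvalues on $\mathcal V^{I_0}$ satisfies
$$A\sqcup E_n=E_{n+1},\qquad\text{and in particular}\qquad\dim\mathcal V^{I_0}=b_{n+1}-b_n.\tag{9}$$
By (F3) and (2), the unipotent part of $\mathcal V$ at $0$ has dimension
$$\sum_{\alpha\in A}(n+2-\operatorname{wt}\alpha)=2^{n+1}-(2^n+b_n)=r .$$
So $I_0$ acts unipotently, and hence tamely, on all of $\mathcal V$.

By (9) the elements of $A$ are powers of $q$. The $r$ eigenvalues of a Frobenius element $\Phi$ at $0$ thus form strings $q^k,\dots,q^{n+1-k}$. Each string has geometric mean $q^{(n+1)/2}$, so $\det\Phi=q^N$.

For general $q$, the argument applies over $\mathbb F_{q^\nu}$ for every large $\nu$, and gives $(\det\Phi)^\nu=q^{N\nu}$. Two consecutive values of $\nu$ give $\det\Phi=q^N$. ∎

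**Proof of (a).** Take any $c\ne0$, enlarge $\mathbb F_q$ to contain it, and let $\omega=\eta^{n+1}$. We count the elements on both sides of (7). The contributions from $0$ satisfy
$$\dim(\mathcal V\otimes\mathcal M)^{I_0}+b_n=\dim(\mathcal K\otimes\mathcal B)^{I_0}.$$
For $\omega=1$ this is (9). For $\omega=\eta$ it reads $0+b_n=b_n$, because $\mathcal V$ is unipotent at $0$. So the contributions from $\infty$ have equal size, and (8) gives $\dim(V\otimes\mathcal M)^{I_\infty}=m(c)$.

In other words, the eigenspace of $V$ for the character $\mathcal L_\psi(-cx)\otimes\mathcal L_\eta(x)^{\otimes(n+1)}$ has dimension $m(c)$. These characters are distinct for distinct $c$. Hence $V$ contains a copy $V'$ of the direct sum displayed in (a).

The representation $V'$ is totally wild, with Swan conductor $P$. Comparing degrees in (5) by (F1) gives $\mathrm{Swan}\,V=\mathrm{Swan}_\infty\mathcal K=P$. So $V/V'$ is tame, and $V'$ is the wild part of $V$. ∎

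**Proof of (e).** Let $a\in(\mathbb F_q^\times)^n$. The cross terms cancel in the sum
$$\kappa:=\frac1\lambda\sum_{\varepsilon\in\Omega}S_\varepsilon^2=\frac1{2\lambda}\sum_{\varepsilon\in\{\pm1\}^n}S_\varepsilon^2=\frac{2^{n-1}}\lambda\sum_ia_i .$$
The rank-one sheaf $\det\mathcal V\otimes\mathcal L_\psi(\kappa x)$ is tame at $\infty$ by (a). By (d) it extends to a lisse sheaf on $\mathbb A^1_{\mathbb F_q}$. The affine line over $\overline{\mathbb F}_q$ has trivial tame fundamental group, so this sheaf is geometrically constant.

Its Frobenius at $x=1$ therefore equals its Frobenius at $x=0$. By (d), this says
$$\det(\mathrm{Frob}_a\mid\mathcal W)\,\psi(\kappa)=q^N .$$
Since $q$ and $a$ are arbitrary, the two rank-one sheaves in (e) have the same Frobenius at every closed point. They are isomorphic by the Chebotarev density theorem. ∎

**Proof of (b).** If $P=2^{n-1}$, then $\mathcal K$ is totally wild at $\infty$ by (3). So (1) becomes $L(\mathcal K,T)=Q_1(T)\prod_{e\in E_n}(1-eT)$. Here $Q_1$ is pure of weight $n+1$, and by (F1) it has degree $P-b_n=r-P$. By (5),
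$$L(\mathcal V,T)=Q_1(T)\prod_{e\in E_n}(1-qeT).$$
By (2), Pascal's rule and (9), the number of $qe$ of weight at most $n+1$ is
$$\binom n{\lfloor(n-1)/2\rfloor}=b_{n+1}-b_n=\dim\mathcal V^{I_0}.$$
Lemma 1 now gives $\dim V^{I_\infty}=\deg Q_1=r-P$. By (a), this is the dimension of the whole tame part. ∎

**Proof of (c).** The sheaf $\mathcal V\otimes\mathcal L_\psi(cx)$ is tame at $0$ by (d). For $c=0$ its Swan conductor at $\infty$ is $P$. For $c\ne0$, part (a) shows that it has $m(c)$ breaks equal to $0$ and $r-m(c)$ breaks equal to $1$. Now apply (F1). ∎

**Example.** For $n=2$ we have $E_2=\{1,q\}$ and $E_3=\{1,q,q\}$. So $A=\{q\}$, the only string is $q,q^2$, and $\det\Phi=q^3$. This agrees with the closed form $\mathcal W_2\cong\mathcal L_\psi(-(h_1+h_2)/\lambda)\otimes\mathrm{Kl}(h_1h_2/\lambda^2)(-1)$ of [E2].

## Appendix. The pairings

This appendix condenses Ebadi's construction [E3, §§6.2–6.3]. It is not new and was not used above.

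**Proposition.** *There is a perfect pairing $\mathcal R:\mathcal W\otimes[-1]^*\mathcal W\to\overline{\mathbb Q}_\ell(-n-1)$ over $\mathbb F_p$ with $\mathcal R_{-h}(v,u)=(-1)^{n+1}\mathcal R_h(u,v)$. If $n$ is even and $\tau$ is a fixed-point-free involution of the indices, then the restriction of $\mathcal W$ to $\{\tau h=-h\}$ has a perfect alternating pairing with values in $\overline{\mathbb Q}_\ell(-n-1)$.*

*Proof.* The involution $\iota(t,h)=(-t,-h)$ fixes each $h_it$ and sends $\mathcal L_\psi(\lambda t)$ to its inverse. The alternating form $\mathrm{Kl}\otimes\mathrm{Kl}\to\det\mathrm{Kl}=\overline{\mathbb Q}_\ell(-1)$, used in each factor, therefore gives a perfect pairing $\mathcal N\otimes\iota^*\mathcal N\to\overline{\mathbb Q}_\ell(-n)$. Applying $\iota^*$ and exchanging the two arguments multiplies this pairing by $(-1)^n$. The Artin–Schreier factor contributes no sign, as one sees at $t=0$.

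Cup product and the trace map give a morphism $\mathcal H\otimes[-1]^*\mathcal H\to\overline{\mathbb Q}_\ell(-n-1)$. Its target has weight $2n+2$, so it factors through a pairing $\mathcal R$ on $\mathcal W\otimes[-1]^*\mathcal W$. On stalks, $\mathcal R$ is Poincaré duality for $H^1(\mathbb P^1,j_*\mathcal N_h)$, which is perfect [D1, 2.12]. The map $t\mapsto-t$ preserves the trace map, and classes of degree one anticommute. This gives the sign $(-1)^{n+1}$.

On the locus $\tau h=-h$, permuting the tensor factors gives mutually inverse isomorphisms $\theta:\mathcal W_{\pm h}\to\mathcal W_{\mp h}$. They come from morphisms of sheaves over $\mathbb F_p$, and they preserve $\mathcal R$. Put $\langle u,v\rangle=\mathcal R_h(u,\theta v)$. This pairing is perfect, and for even $n$
$$\langle v,u\rangle=\mathcal R_h(v,\theta u)=-\mathcal R_{-h}(\theta u,v)=-\mathcal R_h(u,\theta v)=-\langle u,v\rangle .\qquad∎$$
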